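\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\ent}{ent}

\title[Modular links and arithmetic links]{Every modular link is a sublink of an arithmetic modular link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any finite set of closed geodesics on the modular surface can be enlarged to one whose canonical lifts have arithmetic complement in the unit tangent bundle.
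\end{abstract}

\maketitle

\section{Introduction}

Arithmetic knots are scarce: Reid showed that the figure-8 knot is the only one in the 3-sphere~\cite{Reid}. Arithmetic links are plentiful: Baker showed that every link becomes arithmetic once suitable components are added~\cite{Baker}.

The same two questions can be asked of the periodic orbits of a flow. Let $X$ be the unit tangent bundle of the modular surface, which is homeomorphic to the trefoil complement. An oriented closed geodesic has a canonical lift to $X$, called a \emph{modular knot}, and a finite union of these is a \emph{modular link}~\cite{Ghys}. The complement of a modular link in $X$ is hyperbolic~\cite{FoulonHasselblatt}. We call the link \emph{arithmetic} if its complement is.

Pinsky, Purcell and Rodr\'iguez-Migueles asked which properties of a geodesic lead to arithmeticity. They proved that a geodesic belongs to an arithmetic modular link if it lifts to a simple closed curve on the once-punctured torus~\cite{PPR}. This is a strong hypothesis. For instance, such a knot has linking number zero with the trefoil. In this paper we show that no hypothesis is needed, and that any finite number of geodesics can be prescribed at once.

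\begin{theorem}\label{Thm:Main}
Every modular link $\Gamma$ is contained in a modular link $\Gamma'$ such that $X\setminus\Gamma'$ is obtained by gluing regular ideal octahedra. In particular, $X\setminus\Gamma'$ is arithmetic, with fundamental group commensurable with $\PSL(2,\ZZ[i])$.
\end{theorem}

This is the analogue of Baker's theorem for the modular flow. It does not follow from that theorem, because the new components must also be geodesics. Applying it repeatedly gives the following.

\begin{corollary}\label{Cor:Exhaust}
There is an increasing sequence of arithmetic modular links whose union contains every modular knot.
\end{corollary}

A closed modular geodesic determines a real quadratic field, and it is asked in~\cite{PPR} whether arithmeticity is related to this field. By Theorem~\ref{Thm:Main}, belonging to an arithmetic link places no restriction on it. Indeed, all the geodesics of any given discriminant lie in one arithmetic link. The theorem also passes to covers.

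\begin{corollary}\label{Cor:Cover}
On an orientable hyperbolic surface of finite area with at least one cusp, every finite set of closed geodesics is contained in a finite set whose canonical lifts have arithmetic complement.
\end{corollary}

The proof begins by translating the problem to a torus bundle with its suspension flow. There the modular knots become periodic orbits, and the trefoil becomes a curve $c$ in a fibre. It is easy to enlarge a set of orbits so that its complement covers a punctured torus bundle, by adding all torsion points of some order. The difficulty is that $c$ must be drilled as well. We enclose $c$ in a block of four regular ideal octahedra with totally geodesic boundary. We then map everything outside the block to a fixed octahedral manifold, by a covering that has very large degree but wraps the boundary of the block only once. The covering comes from a new fibration with quadratic dilatation, which we find by a computation in twisted cohomology.

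Several ingredients are due to others. The translation uses the Birkhoff sections of Dehornoy~\cite{Dehornoy} and of Minakawa, as written by Dehornoy and Shannon~\cite{DS}. Our blocks are bounded by covers of Fried's transverse pairs of pants~\cite{Fried83}. Stacking Farey neighbours on parallel punctured tori is the construction of~\cite{PPR}, whose links Le identified as cyclic covers of the Whitehead link~\cite{Le}. The passage from a quadratic dilatation to a branched cover of a torus is due to Franks and Rykken~\cite{FranksRykken}.

\section{Unit tangent bundles and torus bundles}\label{Sec:Bundles}

\subsection{Dehn fillings}
We will compare manifolds by comparing their fillings.

\begin{lemma}\label{Lem:Limit}
Let $Z$ and $Z'$ be finite volume hyperbolic 3-manifolds with at least two cusps. Fill one cusp of each along a sequence of distinct slopes, and suppose there are homeomorphisms $\phi_n\colon Z_n\to Z'_n$ between the fillings. Then infinitely many $\phi_n$ are isotopic to extensions of a single homeomorphism $Z\to Z'$.
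\end{lemma}

\begin{proof}
For large $n$ the fillings are hyperbolic, and each core is the unique shortest geodesic~\cite{Thurston}. By Mostow rigidity and~\cite{Waldhausen}, $\phi_n$ is isotopic to an isometry. This takes core to core, and so restricts to a homeomorphism $Z\to Z'$. There are finitely many of these up to isotopy.
\end{proof}

For $n\geq7$, let $X_n$ be the unit tangent bundle of the $(2,3,n)$ triangle orbifold. It is a Dehn filling of $X$, and its geodesic flow converges to the modular flow on compact sets. Hyperbolic periodic orbits persist, so for large $n$ any given modular link is isotopic to a union of orbits in $X_n$, its \emph{continuation}.

There is a converse. Suppose a loop in $X$ is freely homotopic in $X_n$ to a periodic orbit for infinitely many $n$. Its image in $\PSL(2,\ZZ)$ must be primitive and hyperbolic, since otherwise its image in the triangle group would be a proper power or have finite order. Hence, for large $n$, these orbits are the continuations of one modular knot.

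\subsection{Torus bundles}
For $k\geq3$, let $A_k(x,y)=(y,ky-x)$ act on $T^2=\RR^2/\ZZ^2$. Give
\[ M_k=T^2\times[0,1]/(p,1)\sim(A_kp,0) \]
its suspension flow. A periodic sequence of integers $(m_i)$ determines a unique periodic real sequence $(y_i)$ with
\begin{equation}\label{Eqn:Symbols}
ky_i-y_{i-1}-y_{i+1}=m_i,
\end{equation}
and $\max|y_i|\leq\max|m_i|/(k-2)$. The points $(y_{i-1},y_i)$ form a periodic orbit, which we say has \emph{symbols} $(m_i)$. A \emph{row} is a circle $\{y=\mathrm{const}\}\times\{1/2\}$.

The map $A_k$ is $A_2$ composed with $k-2$ Dehn twists along a row. Hence the complement $W$ in $M_k$ of the orbit of the origin and a disjoint row is independent of $k$. It is the octahedral block of \cite[Lemma~4.1]{PPR} with top glued to bottom, so it is hyperbolic.

For even $k$, let $M'_k$ be the mapping torus of $A_k$ on $\RR^2/\{(x,y)\in\ZZ^2: x+y\text{ even}\}$. This is a double cover of $M_k$, and we write $\omega\colon\pi_1(M_k)\to\ZZ/2$ for its class. A row $c$ has connected preimage $c'$. Let $Y\to W$ be the induced cover. Its Dehn filling $Y_k$ is $M'_k$ with the two orbits over the origin removed.

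\begin{lemma}\label{Lem:Equivalence}
There are a modular link $\Gamma_0$ and a homeomorphism $Y\to X\setminus\Gamma_0$ which, for infinitely many even $k$, extends to a homeomorphism $Y_k\to X_{k/2+5}\setminus\Gamma_0$ isotopic to an orbit equivalence.
\end{lemma}

\begin{proof}
Write $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $j=k/2-1$. We use two known Birkhoff sections.

By~\cite{Dehornoy}, the geodesic flow on $X_{j+6}$ has a Birkhoff section of genus one, with one boundary component and return map $LR^j$. Its boundary is the geodesic along the altitude from the cone point of order two, which is the continuation of the modular knot $LR$.

In the basis $(1,1)$, $(-2,0)$, the monodromy of $M'_k$ is $L^2R^j$. The square $[0,1]^2\times\{0\}$, with the strips swept out in unit time by its two horizontal sides, forms a pair of pants in $Y_k$. By \cite[\S3]{DS}, the Fried sum of this pair of pants and a fibre is a section of genus one, with return map $LR^j$.

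The pair of pants misses $c'$. So we may take the second section to contain $c'$, and its boundary slopes do not depend on $k$. It has Euler characteristic $-3$, so it has one puncture on one cusp of $Y_k$ and two on the other. Fill the latter cusp of $Y$ along the boundary slope, obtaining a manifold $Z$ containing a core curve $\gamma$. Then $Z$ is a once-punctured torus bundle with a curve removed from a fibre. Twisting along this curve changes the trace, so the curve is essential and not invariant, and $Z$ is hyperbolic.

The two sections give orbit equivalences $Z_k\to X_{j+6}\setminus LR$. By Lemma~\ref{Lem:Limit}, infinitely many come from one homeomorphism $Z\to X\setminus LR$. Thus the orbits corresponding to $\gamma$ are eventually the continuations of one modular knot. Let $\Gamma_0$ consist of this knot and $LR$, and apply Lemma~\ref{Lem:Limit} again.
\end{proof}

\begin{lemma}\label{Lem:Dictionary}
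For each modular link $\Gamma$, there are an odd integer $l$ and a finite set $\mathcal W$ of periodic sequences with entries in $(-l,l)$, having the following property.

Let $k>2l+2$ be even. Let $\Lambda\subset M'_k$ be a finite union of periodic orbits containing the preimage of each orbit with symbols in $\mathcal W$. Let $c$ be a row outside $|y|\leq l/(k-2)$ such that $c'$ misses $\Lambda$. If $M'_k\setminus(\Lambda\cup c')$ is hyperbolic, then it is homeomorphic to $X\setminus\Gamma'$ for a modular link $\Gamma'\supset\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the infinite set of integers from Lemma~\ref{Lem:Equivalence}. A component of $\Gamma\setminus\Gamma_0$ gives a loop in $Y$, and hence in $W$, which is homotopic to a periodic orbit of $M_k$ for large $k\in\mathcal K$.

The group $\pi_1(W)$ is generated by loops in the fibre and a loop parallel to the orbit of the origin. So our loop acts on $\RR^2$ by $p\mapsto A_k^np+v(k)$, with $n>0$ fixed and $v\in\ZZ[k]^2$. The periodic orbit is that of the fixed point of this map. Since $-\det(I-A_k^n)$ is monic in $k$, all coordinates of the orbit are $O(1/k)$ modulo $\ZZ$. It therefore has bounded symbols. After shrinking $\mathcal K$, they are independent of $k$. Let $\mathcal W$ consist of these sequences and the zero sequence, and choose $l$ accordingly.

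Now fix $k$, $\Lambda$ and $c$ as in the statement, and let $k'\in\mathcal K$ exceed $k$. Modify the function $ky$ near the height of $c$ to obtain the lift $F$ of a circle map of degree $k'$, with $F(0)=0$ and $F'\geq k$. The mapping torus of $(x,y)\mapsto(y,F(y)-x)$ is obtained from $M_k$ by surgery on $c$, and $\Lambda$ is still a union of orbits in its double cover.

Interpolate linearly from $F$ to $k'y$. All the resulting maps are Anosov, because the derivative stays greater than two. So the periodic orbits move by an isotopy, and they keep their symbols in the analogue of \eqref{Eqn:Symbols}. Thus the fixed link $\Lambda\cap Y$ is isotopic in $Y_{k'}$ to a union of orbits, including those that correspond to $\Gamma\setminus\Gamma_0$.

For large $k'$, these orbits are the continuation of one modular link. Adding $\Gamma_0$ to it gives $\Gamma'\supset\Gamma$. Then $Y\setminus\Lambda$ and $X\setminus\Gamma'$ have infinitely many homeomorphic fillings, and Lemma~\ref{Lem:Limit} applies.
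\end{proof}

\section{Regular octahedra}\label{Sec:Octahedra}

Suppose a 3-manifold is decomposed into finitely many ideal octahedra, with four around each edge. Making the octahedra regular gives a complete hyperbolic structure, and the fundamental group is commensurable with $\PSL(2,\ZZ[i])$; see \cite[\S\S3--4]{PPR}. In this section we describe one such manifold.

For the rest of the paper, set
\[ \OO=\ZZ[\sqrt2],\qquad \eps=1+\sqrt2,\qquad t=\eps^2=3+2\sqrt2. \]
Then $t-1=2\eps$ and $t+1=2\sqrt2\,\eps$. Embed $\OO$ in $\RR^2$ by its two real embeddings. For a lattice $\fa\subset\OO$ with $t\fa=\fa$, let $G(\fa)$ be the group of maps $\zeta\mapsto t^n\zeta+b$ with $n\in\ZZ$ and $b\in\fa$. For a nonempty $G(\fa)$-invariant set $S\subset\OO$, let $N(\fa,S)$ be the mapping torus of multiplication by $t$ on $(\RR^2\setminus S)/\fa$.

Consider a straight triangle in the fibre of a punctured Anosov torus bundle, with vertices at punctures. Take the smallest rectangle containing it with sides in the stable and unstable directions. We call the triangle \emph{clean} if this rectangle has no puncture in its interior.

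\begin{lemma}\label{Lem:Target}
The manifold $N_0=N(\sqrt2\,\OO,\OO)$ is obtained by gluing regular ideal octahedra. Let $q\in\sqrt2\,\OO$ and let $f$ be a unit of $\OO$. Divide the parallelogram with vertices
\[ q,\quad q+f,\quad q+(1+t)f,\quad q+tf \]
into four triangles meeting at its centre. These triangles are clean, and are properly homotopic to faces of the octahedra. The flow identifies the two sides at $q$, and the two sides at $q+(1+t)f$, and the four faces then form a totally geodesic immersed surface.
\end{lemma}

\begin{proof}
Multiplication by $t$ on $\OO$ is conjugate to $L^2R^2$. We use its monodromy triangulation~\cite{FloydHatcher}, whose faces are the clean triangles~\cite{Gueritaud}. The edges are the segments with vector $e$ or $\sqrt2\,e$, for $e$ a unit. The tetrahedra correspond to parallelograms with sides $(e,\eps e)$ or $(e,\sqrt2\,e)$.

The faces around the edge $[0,1]$ have third vertices, in cyclic order,
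\[ -1+\sqrt2,\ \ \sqrt2,\ \ 1+\sqrt2,\ \ 2+\sqrt2,\ \ -1-\sqrt2,\ \ -\sqrt2,\ \ 1-\sqrt2,\ \ 2-\sqrt2. \]
Those around $[0,\sqrt2]$ have third vertices $1$, $1+\sqrt2$, $-1$, $-1+\sqrt2$. So the two kinds of edges have degrees eight and four.

Call a point \emph{even} if it lies in $\sqrt2\,\OO$, and \emph{odd} otherwise. Each tetrahedron has exactly two edges of degree four. They are opposite, one with even endpoints and one with odd endpoints. Merge the four tetrahedra around each odd one into an octahedron. Four octahedra meet along every remaining edge, so we may make them regular. The dihedral angles of the tetrahedra are then $\pi/4$ and $\pi/2$, according to degree.

The centre of the parallelogram is $q+\sqrt2\,\eps f$. Each of the four triangles is a face of the triangulation whose edge of degree four has even endpoints, and so is a face of an octahedron.

Finally, move an edge to $[0,1]$ by an affine map of $\QQ(\sqrt2)$. The lists above show that two faces meet along it at angle $\pi$ exactly when their third vertices are Galois conjugate. For the edges of our surface, these pairs are $2\pm\sqrt2$, $1\pm\sqrt2$ and $1\pm\sqrt2/2$.
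\end{proof}

\section{Coverings from affine actions}\label{Sec:Coverings}

Let $N$ be an Anosov torus bundle of positive trace with a nonempty finite set of periodic orbits removed. Let $\psi_0\in H^1(N;\ZZ)$ be the class of the fibre. We need the following theorem of Fried~\cite{Fried79,Fried82}. For manifolds with cusps, see \cite[\S5]{McMullen} and \cite[Appendix~A]{Landry}.

\begin{theorem}[Fried]\label{Thm:Fried}
There are an open cone $\mathcal C\subset H^1(N;\RR)$ containing $\psi_0$ and a continuous function $\ent\colon\mathcal C\to(0,\infty)$, homogeneous of degree $-1$, such that:
\begin{enumerate}
\item $1/\ent$ extends continuously by zero to $\partial\mathcal C$.
\item Each primitive integral class $\psi\in\mathcal C$ is dual to a cross section of the flow. The return map is pseudo-Anosov with dilatation $e^{\ent(\psi)}$, and its invariant foliations are cut out by those of the flow.
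\end{enumerate}
\end{theorem}

For a linear representation $\chi$ of $\pi_1(N)$, the group $H^1(N;\chi)$ is the space of affine actions with linear part $\chi$, up to conjugation by translations.

\begin{lemma}\label{Lem:Covering}
Let $\chi_s\colon\pi_1(N)\to\RR_{>0}$, for $s\in[0,1]$, be a path of characters with $\chi_0=\mu^{\psi_0}$ and $\mu>e^{\ent(\psi_0)}$. Suppose that $H^1(N;\chi_s)=0$ for $s<1$. Suppose that $H^1(N;\chi_1)$ is one-dimensional, spanned by an action $\rho\colon\pi_1(N)\to G(\fa)$ under which each cusp group fixes a point of $S$.

Then there are a finite union $\Lambda$ of periodic orbits and a finite covering
\[ N\setminus\Lambda\to N(\fa,S) \]
which takes orbits to orbits and induces $\rho$. Moreover:
\begin{enumerate}
\item $\Lambda$ contains every periodic orbit whose image under $\rho$ fixes a point of $S$.
\item Suppose the cusp groups at the vertices of a clean triangle in $N$ fix the vertices of a clean triangle in $N(\fa,S)$. Then the first triangle stays clean when $\Lambda$ is removed, and it maps to the second up to proper homotopy.
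\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_s=e^{\xi_s}$. Let $\psi\in\mathcal C$ be primitive and integral, and let $x>1$. By the Wang sequence, $H^1(N;x^\psi)\neq0$ exactly when $x$ is an eigenvalue of the return map on the first cohomology of the section. The foliations are invariantly oriented, so the largest eigenvalue is the dilatation. Hence, on rational rays of $\mathcal C$, the group $H^1(N;e^\xi)$ is zero where $\ent(\xi)<1$ and nonzero where $\ent(\xi)=1$. Nonvanishing is a closed condition, so it holds on all of $\{\ent=1\}$.

By Theorem~\ref{Thm:Fried}(1), this set is the whole frontier of $\{\ent<1\}$ in $H^1(N;\RR)$. The path $\xi_s$ starts in $\{\ent<1\}$, and so remains there for $s<1$. Its endpoint lies on a rational ray and has nonzero cohomology. Therefore $\xi_1\in\mathcal C$ and $\ent(\xi_1)=1$.

Let $F$ be the section dual to $\xi_1/\log t$; it may be disconnected. Integrating its two transverse measures gives a map $D$ from the universal cover of $N$ to $\RR^2$, constant on orbits. The coordinates of $D$ are equivariant for affine actions with linear parts $\chi_1$ and $\chi_1^{-1}$. Neither action has a global fixed point, because $F$ has positive area. By Galois conjugation, $H^1(N;\chi_1^{-1})$ is also one-dimensional. After an affine change of each coordinate, the two actions are therefore $\rho$ and its Galois conjugate.

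Thus $D$ descends to a branched covering from the compactification of $F$ to $\RR^2/\fa$. It intertwines the return map with multiplication by $t$, and it sends the punctures into $S$. Removing the preimage of $S$ and suspending gives the covering.

For (1), $D$ sends a lift of a periodic orbit to the unique fixed point of its holonomy. For (2), $D$ preserves both foliations and is locally injective on the orbit space. So it maps the rectangle around the first triangle homeomorphically onto the rectangle around the second, whose interior misses $S$.
\end{proof}

\section{Levels and walls}\label{Sec:Walls}

We now describe links in $M_k$ for which the affine actions can be computed. Let $k\geq6$ be even. The fixed points of $A_k$ are $u_m=(m,m)/(k-2)$, for $m\in\ZZ/(k-2)$. We call the orbit of $u_m$ \emph{level} $m$.

\subsection{Blocks}
Fix a level $m$, and $e\in\{1,3\}$ with $4e\leq k-2$. Translate $u_m$ to the origin and put
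\[ a=\frac{e}{k-2},\qquad b=\frac{e+1}{k+2},\qquad\text{so that}\qquad a\leq b<\frac{e+1}{k-2}. \]
The points $\pm(b,-b)$ form an orbit $w$ of period two. Before translating, its symbols are $m\pm(e+1)$.

Take the closed polygon through $(-b,b)$, $(a,a)$, $(1-b,b)$, and its image under $-I$. Let $B\subset T^2$ be the annulus between them containing the origin. Applying $A_k$ to the sides shows that $A_k(B)$ is the reflection of $B$ in the diagonal. The two annuli cross in the quadrilateral $Q$ with vertices $\pm(a,a)$ and $\pm(b,-b)$. What remains of them is two parallelograms $\Pi$ and $\Pi'$.

The image $H$ of $B\times[0,1]$ in $M_k$ is the \emph{block} between levels $i=m-e$ and $j=m+e$. Its boundary, which we call a \emph{wall}, contains these two levels and $w$. They cut the wall into two pairs of pants, each consisting of $\Pi$ or $\Pi'$ and two strips of $\partial B\times[0,1]$. Cut each parallelogram along the diagonal joining its vertices on $w$, and regard each strip as an edge. This divides the wall into four ideal triangles.

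\begin{lemma}\label{Lem:Block}
Let $c$ be a row in the interior of $H$. The complement in $H$ of $c$, $w$ and levels $i$ and $j$ is obtained by gluing two regular ideal octahedra. Its boundary is totally geodesic, and the four triangles of the wall are faces.
\end{lemma}

\begin{proof}
Collapse the strips along the flow. The boundary of the solid torus $B\times[0,1]$ becomes a torus with four vertices and four quadrilaterals. These are $\Pi$, $\Pi'$ and two copies of $Q$, and each edge borders exactly one copy of $Q$. Cut every quadrilateral along the diagonal joining its vertices on $w$, and cone to the core $c$. We obtain eight ideal tetrahedra. The four at level $i$ form an octahedron, as do the four at level $j$.

Four octahedra, counted with multiplicity, meet along each edge from $c$ to $w$. Two meet along each diagonal, and one along each side of a quadrilateral. After the copies of $Q$ are identified, interior edges have degree four and boundary edges have degree two.
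\end{proof}

\begin{lemma}\label{Lem:Clean}
Remove from $M_k$ the levels, the orbit $w$, and finitely many orbits with no point in $|y|\leq\sqrt2\,b$, in the translated coordinates. Then the triangles of the wall are clean.
\end{lemma}

\begin{proof}
The eigenvectors of $A_k$ are $(1,\lambda)$ and $(\lambda,1)$, where $\lambda+1/\lambda=k$ and $\lambda\geq t$. The parallelogram $\Pi$ lies in the rectangle with sides in these directions and opposite corners $(a,a)$ and $(1-a,-a)$. The interior of this rectangle satisfies
\[ -1<y-x<0,\qquad |y|<b\,\frac{\lambda+1}{\lambda-1}\leq\sqrt2\,b. \]
The first condition excludes the levels. Since $b\leq1/4$, the two conditions leave only the two vertices of $\Pi$ on $w$. These lie on the boundary of the smaller rectangle around each triangle. Reflection in the diagonal gives the result for $\Pi'$.
\end{proof}

\subsection{The fundamental group}
Choose blocks whose intervals of levels are nested or disjoint, and whose end levels are distinct and not adjacent. Push each nested block slightly along the flow, so that the walls are disjoint. Let $N$ be the complement in $M_k$ of all the levels and all the orbits $w$. The walls cut $N$ into \emph{chambers}.

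Foliate $T^2$ by closed curves as follows. At an end level of a block take the polygon above, at any other level take the horizontal circle, and interpolate linearly. The leaves have slope less than one in absolute value, and their images under $A_k$ have slope greater than one. So each leaf meets each image once. Let $\hat y(p)\in S^1$ label the leaf through $p$, and put $\hat x=\hat y\circ A_k^{-1}$. Then $(\hat x,\hat y)$ are coordinates on $T^2$. We parametrise $S^1$ so that each block spans less than half of it.

Thicken the fibre at time zero to a collar. Map $M_k$ to $S^1$ by $\hat y$ outside the collar, and by moving from $\hat x$ to $\hat y$ along the shorter arc inside it. This map is defined away from the annulus where $\hat x$ and $\hat y$ are antipodal, and it gives an open book decomposition of $M_k$. A page $\Sigma$ is a one-holed torus. It consists of the annulus swept out by a leaf, with core $c$, and a band in the collar. Let $r$ be the loop through the band given by level $0$.

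By \eqref{Eqn:Symbols}, an orbit that stays within a short interval of pages and has symbols $(m_i)$ represents $\prod c^{m_i}r$. In particular, level $m$ is the simple curve $c^mr$ on a page, and consecutive levels are Farey neighbours. Set
\[ \alpha_m=c^mr,\qquad \delta=cr^{-1}c^{-1}r,\qquad \beta_m=\delta^{-1}\alpha_{m+1}. \]
Then $\delta$ represents $\partial\Sigma$, the pair $\alpha_m,\beta_m$ is a basis of $\pi_1(\Sigma)$, and
\begin{equation}\label{Eqn:Relations}
\alpha_m\beta_m\alpha_m^{-1}\beta_m^{-1}=\delta,\qquad \alpha_{m+1}=\delta\beta_m.
\end{equation}

Now use $\alpha_m,\beta_m$ as generators for the pages between levels $m$ and $m+1$, which we call a \emph{gap}. Adjacent gaps in a chamber are glued along a pair of pants with group $\langle\alpha_{m+1},\delta\rangle$. By van Kampen's theorem, the group of a chamber is generated by its own copy of $\delta$ and the generators of its gaps, subject to \eqref{Eqn:Relations}. At a level lying on a wall, we use the second relation to define whichever of $\alpha_{m+1},\beta_m$ is missing.

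The outermost chamber has one further relation. After a full turn around the open book, $(\alpha_m,\beta_m)$ returns to a basis with the same homology classes and the same commutator. Hence
\begin{equation}\label{Eqn:Turn}
\alpha_{m+k-2}=\delta^{-\nu}\alpha_m\delta^{\nu}
\end{equation}
for some integer $\nu$. We will see that $\nu=1$.

Up to a small isotopy, the block between levels $i$ and $j$ is $\Sigma\times[i,j]$, with the band narrowed to $Q$. The curve $w$ is simple, misses levels $i$ and $j$, and crosses $\partial\Sigma\times[i,j]$ twice, along two corners of $Q$. The curves with these properties and with degree two in $r$ are $\alpha_i\delta^n\beta_{j-1}\delta^{-n}$, for $n\in\ZZ$. In $\pi_1(\Sigma)$, the orbit $w$ is conjugate to $c^{i-1}rc^{j+1}r$. Comparing cyclically reduced words gives $n=1$. So the two pairs of pants of the wall have groups
\[ P_-=\langle\alpha_i,\ \delta\beta_{j-1}\delta^{-1}\rangle,\qquad P_+=\langle\beta_{i-1},\ \alpha_j\rangle. \]
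In each, the product of the two generators represents $w$. We obtain $\pi_1(N)$ by identifying the two copies of $P_+$ at each wall, and adding a generator $\sigma$ that conjugates the inner copy of $P_-$ to the outer one. The generator $\sigma$ is trivial in $\pi_1(M_k)$.

\subsection{Affine actions}
Let $V$ be $\RR$ or $\RR^2$. Give each level a \emph{multiplier} $x_m\in\mathrm{GL}(V)$ without eigenvalue one, so that consecutive multipliers commute. Give each wall a \emph{weight} $z>0$. Then
\[ \alpha_m\mapsto x_m,\qquad \beta_m\mapsto x_{m+1},\qquad \delta\mapsto1,\qquad \sigma\mapsto z \]
is a representation of $\pi_1(N)$. The character $\mu^{\psi_0}$ has all multipliers $\mu$ and all weights one.

In an affine action with this linear part, the element $\delta$ of each chamber is a translation, by $\kappa$ say. By \eqref{Eqn:Relations}, the fixed points of $\alpha_m$ and $\beta_{m-1}$ have the form
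\[ o_m-\tfrac12(x_m-1)^{-1}\kappa\quad\text{and}\quad o_m+\tfrac12(x_m-1)^{-1}\kappa. \]
On either side of a wall, let $d_\pm$ be the fixed point of the first generator of $P_\pm$ minus that of the second. Then
\begin{equation}\label{Eqn:d}
d_\pm=o_i-o_j-\tfrac12\kappa\pm\tfrac12C\kappa,\quad\text{where}\quad C=1+(x_i-1)^{-1}+(x_j-1)^{-1}.
\end{equation}
For commuting $x$ and $y$, define
\[ g(x,y)=\frac{x+y}{(x-1)(y-1)}=\frac1{x-1}+\frac1{y-1}+\frac2{(x-1)(y-1)}. \]

\begin{lemma}\label{Lem:Equations}
Affine actions of $\pi_1(N)$, up to translation, correspond to solutions of the following equations in the vectors $\kappa$ and the differences of the points $o_m$.
\begin{enumerate}
\item For each gap, $2(o_m-o_{m+1})=g(x_m,x_{m+1})\kappa$.
\item For each wall, $d_+^{\,\rm out}=d_+^{\,\rm in}$ and $d_-^{\,\rm out}=z\,d_-^{\,\rm in}$.
\item In the outermost chamber, $o_m-o_{m+k-2}=\kappa$.
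\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha_m$ and $\beta_m$ fix $p$ and $q$, their commutator is the translation by
\begin{equation}\label{Eqn:Step}
\kappa=(x_m-1)(x_{m+1}-1)(p-q).
\end{equation}
This is (1). An action of $P_\pm$ is determined up to translation by $d_\pm$, which gives (2). Relation \eqref{Eqn:Turn} gives $o_m-o_{m+k-2}=\nu\kappa$. To find $\nu$, apply this to the action of $\pi_1(M_k)$ on an eigendirection of $A_k$. There $\kappa\neq0$, all weights are one, and each of the $k-2$ gaps has $g=2/(k-2)$. So $\nu=1$.
\end{proof}

We also need the point fixed by the cusp group of $w$. Let $q_\pm$ be the fixed point of the second generator of $P_\pm$. For scalar multipliers greater than one, the product of the generators has the unique fixed point
\begin{equation}\label{Eqn:w}
p_w=q_\pm+(x_j-1)^{-1}C^{-1}d_\pm.
\end{equation}
The same formula holds when $V=\RR^2$, provided that $z\neq1$ and all the vectors $\kappa$ and $d_\pm$ lie in an eigenline of $C$ with nonzero eigenvalue. Indeed, $P_-$ and $\delta P_+\delta^{-1}$ share the element representing $w$, and \eqref{Eqn:d} shows that they give the same point $p_w$. This holds on both sides of the wall. So $p_w$ is fixed by the meridian of $w$, which has linear part $z^{\pm1}$ and no other fixed point.

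If the generators of $P_\pm$ fix $p$ and $q$, and $\beta$ is the second generator, then the two triangles of $P_\pm$ have vertices $(q,p_w,\beta p_w)$ and $(p,p_w,\beta p_w)$.

\section{Two coverings}\label{Sec:Two}

\subsection{A small example}
Take $k=6$, with a single wall between levels $-1$ and $1$. Let $N_1\subset M_6$ be the resulting link complement, and let $N_1'$ be its preimage in $M_6'$.

\begin{lemma}\label{Lem:Small}
After finitely many periodic orbits are removed, $N_1'$ covers $N_0$. The triangles over the wall stay clean, and the surfaces they form map to totally geodesic surfaces as in Lemma~\ref{Lem:Target}.
\end{lemma}

\begin{proof}
Take $V=\RR^2$, weight $z$, and multipliers
\[ x_0=x_2=xI,\qquad x_{-1}=\begin{pmatrix}0&a\\b&0\end{pmatrix},\qquad x_1=\begin{pmatrix}0&b\\a&0\end{pmatrix}, \]
with $x,a\geq t$ and $b\geq1$. This representation permutes the coordinates according to $\omega$. It is therefore induced from a positive character of $\pi_1(N_1')$, and by Shapiro's lemma the two have the same cohomology. An action of $\pi_1(N_1)$ on $V$ corresponds to the action of $\pi_1(N_1')$ on the first coordinate.

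The matrix $C$ has eigenvectors $(1,\pm1)$, with eigenvalues $(a\pm1)(b\pm1)/(ab-1)$ in $[0,2\sqrt2]$. In each of the two chambers, the sum of $g$ over the gaps is
\[ \gamma=\frac{x+1}{x-1}\,C-1. \]
So the equations split into the two eigenlines. On either one,
\[ 2d_\pm^{\,\rm in}=(\gamma-1\pm C)\kappa^{\rm in},\qquad 2d_\pm^{\,\rm out}=(1-\gamma\pm C)\kappa^{\rm out}. \]
Here $1-\gamma+C=2-2C/(x-1)$ is positive. Hence there is a nonzero solution, unique up to scale, exactly when
\begin{equation}\label{Eqn:Critical}
z=\left(\frac{\gamma-1+C}{1-\gamma+C}\right)^2.
\end{equation}

Start with $x=a=b=\mu$ large and $z=1$. The right side of \eqref{Eqn:Critical} is then less than one on both eigenlines. Increase $z$ to a very large value, move $(x,a,b)$ linearly to $(t,t,1)$, and then decrease $z$ to $t^2$. At $(t,t,1)$, the right side of \eqref{Eqn:Critical} is $1$ on the line of $(1,-1)$. It is $t^2$ on the line of $(1,1)$, where $C=2\sqrt2$ and $\gamma=3$. Thus the cohomology vanishes until the end of the path, where it is one-dimensional.

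Normalise $\kappa^{\rm in}=(1+t)(1,1)$. Then $\kappa^{\rm out}=t\kappa^{\rm in}$, and each $d_\pm$ equals $(1+t)f\,(1,1)$ for a unit $f$. We have
\[ \frac{1+t}{t-1}=\sqrt2,\qquad (x_1-1)^{-1}(1,1)=(\eps^{-1},\sqrt2), \]
and the entries are swapped for $x_{-1}$. By \eqref{Eqn:Step}, after a translation all fixed points of the $\alpha_m$ and $\beta_m$ lie in $(\sqrt2\,\OO)^2$. The generator $\sigma$ takes one such point to another. Hence the action preserves this lattice, and $\pi_1(N_1')$ maps into $G(\sqrt2\,\OO)$.

By \eqref{Eqn:w}, each pair of pants has
\[ p_w-q=f\,\bigl(1,\tfrac{1+t}2\bigr),\qquad \beta p_w-q=f\,\bigl(\tfrac{1+t}2,t\bigr),\qquad p-q=(1+t)f\,(1,1). \]
So all cusp groups fix points of $\OO$. The two coordinates describe the two lifts of each triangle, and they give exactly the four triangles of Lemma~\ref{Lem:Target}. Now apply Lemmas~\ref{Lem:Clean} and~\ref{Lem:Covering}.
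\end{proof}

We will also use $N_1$ as a target, with its original fibration. The corresponding action has all multipliers $t$ and weight one. Here $g(t,t)=1/2$ and $C=\sqrt2$. Normalise the action so that $r$ fixes $0$ and $\kappa=(t-1)^2=4t$. Then $\alpha_m$ fixes $-mt$, the element $c$ translates by $2\eps t$, and $d_\pm=\pm2\sqrt2\,t$. Using \eqref{Eqn:w}, we find $N_1=N(\fa,S)$, where
\[ \fa=2\eps\,\ZZ[t]=4\OO\cup(2\eps+4\OO),\qquad S=\{0,1,\sqrt2\}+2\OO. \]
The class $\omega$ sends $\zeta\mapsto t^n\zeta+b$ to zero exactly when $b\in4\OO$. Levels $\pm1$ are the points $q\in1+2\OO$, and the triangles of the wall are
\begin{equation}\label{Eqn:Triangles}
(q,\ q+\eps,\ q+t\eps)\quad\text{and}\quad(q,\ q-\eps,\ q-t\eps),\qquad q\in1+2\OO.
\end{equation}

\subsection{Covering the small example}
The next lemma is the main step.

\begin{lemma}\label{Lem:Large}
Let $l$ be odd, and let $\mathcal W$ be a finite set of periodic sequences with entries in $(-l,l)$. Then there are an even $k>2l+2$, a block $H\subset M_k$ away from levels $-l,\dots,l$, a finite union $\Lambda$ of periodic orbits, and a finite covering $M_k\setminus\Lambda\to N_1$ taking orbits to orbits, such that:
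\begin{enumerate}
\item $\Lambda$ contains all the levels and all orbits with symbols in $\mathcal W$.
\item The class $\omega$ of $M_6$ pulls back to the class $\omega$ of $M_k$.
\item The triangles of $\partial H$ are clean and map to the triangles of the wall of $N_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All multipliers in this proof are scalars. Let $z$ be a large power of $t$, to be chosen below.

\emph{Step 1: Nested walls.}
A \emph{cell} is a run of eight gaps, with levels numbered $0,\dots,8$ for the moment. Give levels $0$ and $8$ the multiplier $z$, and the others the multiplier $t$. Put a wall of weight $z$ between levels $3$ and $5$, and a wall of weight $tz$ between levels $1$ and $7$.

We solve the equations from the inside out. Both walls have $C=\sqrt2$, so $d_+-d_-=\sqrt2\,\kappa$ on either side of each. Normalise the inner chamber by
\[ \kappa_0=4t,\qquad d_\pm=\pm2\sqrt2\,t. \]
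Crossing the first wall gives $\kappa_1=2t(1+z)$. The four gaps of the middle chamber add $2\kappa_1$ to $d_++d_-$. So on the inner side of the second wall,
\[ d_+=2t(z+\eps),\qquad d_-=2t(1-z/\eps). \]
Crossing this wall, and using $t-1=2\eps$, we obtain
\begin{equation}\label{Eqn:Square}
\kappa_2=\sqrt2\,t\,\bigl(z+\eps-tz+\eps z^2\bigr)=\sqrt2\,t\eps\,(z-1)^2.
\end{equation}
This factorisation lets us make $\kappa_2$ divisible by any integer while $\kappa_0$ stays fixed. On the outer side, $d_++d_-=2t\eps(1+2\sqrt2\,z-z^2)$. Therefore
\[ \frac{2(o_1-o_7)}{\kappa_2}=1-\sqrt2\,\frac{z+1}{z-1}+\frac{4z}{(z-1)^2}. \]
The two remaining gaps contribute $2g(t,z)=\sqrt2\,\frac{z+1}{z-1}-1$. So the whole cell has
\begin{equation}\label{Eqn:Cell}
\frac{2(o_0-o_8)}{\kappa_2}=\frac{4z}{(z-1)^2}.
\end{equation}

\emph{Step 2: Closing up.}
Give level $m$ the multiplier $x_m=t^{n+m}$ for $|m|\leq l$, where $n>l$ is even. Follow these levels by one gap, then $h$ consecutive cells, then one more gap returning to level $-l$. Thus $k=2l+4+8h$, and each cell starts at an even level. By \eqref{Eqn:Cell}, equation (3) of Lemma~\ref{Lem:Equations} holds exactly when
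\begin{equation}\label{Eqn:h}
h=\frac{(z-1)^2}{4z}\bigl(\theta-g(x_{-l},z)-g(x_l,z)\bigr),\quad\text{where}\quad \theta=2-\sum_{m=-l}^{l-1}g(x_m,x_{m+1}).
\end{equation}
Fix $n$ so large that $\theta>(x_{-l}-1)^{-1}+(x_l-1)^{-1}$. Then the right side of \eqref{Eqn:h} tends to infinity with $z$. Since $g(1/x,1/y)=g(x,y)$, both it and $\theta$ are Galois invariant, hence rational.

For any integer $M\geq1$, there are arbitrarily large powers $z$ of $t$ with $z\equiv1\pmod{M\OO}$. Take $M$ divisible by $16(x_{-l}-1)(x_l-1)$ times the denominator of $\theta$. Then the right side of \eqref{Eqn:h} is an algebraic integer, and so it defines a large positive integer $h$. Below we impose finitely many further divisibility conditions on $M$, none of which depends on $z$.

We now have a link complement $N\subset M_k$ and an affine action $\rho$ of its fundamental group.

\emph{Step 3: A path of characters.}
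Consider arbitrary scalar multipliers $x_m>1$ on $N$. For each wall, put $\ell=d_+^{\,\rm out}/\kappa^{\rm out}$. For each chamber, define
\[ E=\sum\frac1{(x_m-1)(x_{m+1}-1)}+\sum\frac1{x_m-1}+\sum\ell. \]
The sums run over its gaps, its levels that are not on walls, and the walls immediately inside it. By Lemma~\ref{Lem:Equations}, an inner chamber has
\[ d_-=(E-1)\kappa,\qquad d_+=(E-1+C)\kappa \]
at its enclosing wall. The outermost chamber gives the equation $(E-1)\kappa=0$.

Suppose that $0<E<1$ in an inner chamber. Then $d_+$ and $d_-$ have opposite signs. Hence $\kappa^{\rm out}$ is a positive multiple of $\kappa^{\rm in}$ for every weight, and $\ell$ runs monotonically over $(0,C)$ as the weight varies. Note that $C>1$.

Working outwards, we may therefore use the $x_m>1$ and the $\ell>0$ as coordinates on the region where $E<1$ in the inner chambers and $E\leq1$ in the outermost one. In this region the cohomology is zero if the outermost chamber has $E<1$, and one-dimensional if it has $E=1$.

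For large $\mu$, the character $\mu^{\psi_0}$ lies in the region, with every $E$ small. The linear part of $\rho$ also lies in it, because $d_-<0<\kappa$ in both chambers of Step~1. Each $E$ is decreasing in the $x_m$ and increasing in the $\ell$. Starting at $\mu^{\psi_0}$, increase all $x_m$ and decrease all $\ell$ until they are strictly past their values for $\rho$. Then move linearly to those values. This is a path as required in Lemma~\ref{Lem:Covering}.

\emph{Step 4: Congruences.}
Conjugate $\rho$ by a translation so that $\alpha_0$ fixes $1$. We check that $\rho$ takes values in $G(\fa)$ and respects $\omega$. Congruences are taken in $\OO$.

In the outermost chamber, \eqref{Eqn:Square} shows that the numbers
\[ \frac{\kappa_2}{x_m-1}\quad\text{and}\quad\frac{\kappa_2}{(x_m-1)(x_{m+1}-1)} \]
lie in $4\OO$ for suitable $M$. This is because no gap has the multiplier $z$ at both ends. In the other chambers, $\kappa\equiv0$ and $\kappa/(t-1)\equiv2\eps\pmod4$, while $\kappa/(t-1)^2\equiv1\pmod2$. At every wall, $d_+\in2\OO$.

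It follows that the fixed points of $\alpha_m$ and $\beta_{m-1}$ are congruent to $1$ modulo $2$ in the outermost chamber, and to $m$ modulo $2$ in the others. The map with multiplier $t^s$ fixing $p\in\OO$ has translation part $(1-t^s)p\equiv2\eps sp\pmod4$. In the outermost chamber $s\equiv m\pmod2$, and in the others $s=1$. Hence $\alpha_m$ and $\beta_{m-1}$ map into $G(\fa)$, with $\omega=m$. Each $\delta$ maps into $G(\fa)$ with $\omega=0$.

The generator $\sigma$ of a wall takes the inner fixed point of $\alpha_i$ to the outer one. These points are $p-\kappa^{\rm in}/(t-1)$ and $p-\kappa^{\rm out}/(t-1)$, where $p\equiv1\pmod2$ is the fixed point of $\beta_{i-1}$. Modulo $4$, the translation part of $\sigma$ is therefore $0$ for an inner wall, and $p-t(p-2\eps)\equiv0$ for an outer wall. So $\sigma$ also maps into $G(\fa)$ with $\omega=0$. All these values of $\omega$ agree with those in $\pi_1(M_k)$.

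The cusp groups of the levels fix points of $S$. By \eqref{Eqn:w}, that of $w$ fixes $q_++d_+/(1+t)$. Modulo $2$, this is $1+\eps\equiv\sqrt2$ for an inner wall, and $1+t\equiv0$ for an outer wall. Both lie in $S$. Lemma~\ref{Lem:Covering} now gives a covering of $N_1$ satisfying (2).

\emph{Step 5: The prescribed orbits and the block.}
For $|m|<l$ we have $x_{m-1}x_{m+1}=x_m^2$, so the meridian of level $m$ has trivial linear part. It commutes with $\alpha_m$, so it acts trivially. Hence, between levels $-l$ and $l$, the action factors through $\pi_1(\Sigma)$.

An orbit with symbols in $\mathcal W$ lies between these levels and represents a word that is independent of $k$. Its fixed point is thus $1+\eta\kappa_2$, where $\eta\in\QQ(\sqrt2)$ is independent of $z$. For suitable $M$, these finitely many points lie in $1+2\OO\subset S$. Lemma~\ref{Lem:Covering}(1) gives (1).

Let $H$ be the inner block of any cell, for which $b=2/(k+2)$. The orbits $w$ of the other walls stay at height at least $2b$ from its middle level. So its triangles are clean by Lemma~\ref{Lem:Clean}. Its inner chamber has $d_\pm=\pm2\sqrt2\,t$, and its end levels fix points of $1+2\OO$. Hence the vertices of its triangles map to those in \eqref{Eqn:Triangles}, and Lemma~\ref{Lem:Covering}(2) gives (3).
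\end{proof}

\section{Arithmetic modular links}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Given $\Gamma$, take $l$ and $\mathcal W$ from Lemma~\ref{Lem:Dictionary}, and apply Lemma~\ref{Lem:Large}. By part (2), the covering of $N_1$ lifts to a covering of $N_1'$ by a link complement in $M_k'$. Remove the preimage of the orbits in Lemma~\ref{Lem:Small}, and compose with the covering given there. We obtain a finite union $\Lambda'$ of periodic orbits and a finite covering
\[ M_k'\setminus\Lambda'\to N_0. \]
So $M'_k\setminus\Lambda'$ is obtained by gluing regular ideal octahedra.

Let $H'$ be the preimage of $H$ in $M_k'$. The triangles of $\partial H'$ are clean, so $\Lambda'$ meets $\partial H'$ only in the orbits over $w$ and the two end levels. Every other component of $\Lambda'$ lies either inside or outside $H'$.

The surface $F=\partial H'\setminus\Lambda'$ is embedded. By Lemmas~\ref{Lem:Target} and~\ref{Lem:Small}, it is properly homotopic, triangle by triangle, to a totally geodesic union of faces. Each side of $F$ contains an entire torus cusp, over the middle level of $H$ and over the origin respectively, so neither side is an interval bundle. It follows that the totally geodesic surface is embedded and isotopic to $F$; see~\cite{Waldhausen}. Thus the part of $M_k'\setminus\Lambda'$ outside $H'$ is a union of regular ideal octahedra, with totally geodesic boundary formed by the triangles of $F$.

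Let $\Lambda''$ be $\Lambda'$ with the components in the interior of $H'$ deleted, and let $c$ be a row in the interior of $H$. By Lemma~\ref{Lem:Block}, $H'\setminus(\Lambda''\cup c')$ is a union of four regular ideal octahedra, with totally geodesic boundary formed by the same triangles. Glue the two pieces. This decomposes $M_k'\setminus(\Lambda''\cup c')$ into ideal octahedra with four around every edge, so this manifold is hyperbolic and arithmetic.

The orbits with symbols in $\mathcal W$ lie outside $H$, so their preimages remain in $\Lambda''$. By Lemma~\ref{Lem:Dictionary}, the manifold is $X\setminus\Gamma'$ for a modular link $\Gamma'\supset\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Exhaust}]
List the modular knots. At each stage, apply Theorem~\ref{Thm:Main} to the union of the previous link and the next knot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Cover}]
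Canonical lifts move by an isotopy as the hyperbolic metric varies. Gluing the triangles of an ideal triangulation with zero shear, we may therefore assume that the surface is a finite cover of the modular surface. Project the given geodesics, enlarge the resulting modular link by Theorem~\ref{Thm:Main}, and take its full preimage. The complement of this preimage finitely covers an arithmetic manifold.
\end{proof}

\section{Further questions}

Theorem~\ref{Thm:Main} settles the analogue of Baker's theorem, but not the analogue of Reid's. It remains open whether $LR$ is the only modular knot with arithmetic complement, as asked in~\cite{PPR}.

The links constructed here are very large, because $z$ must be congruent to $1$ modulo all the denominators that arise from $\Gamma$. Can $\Gamma'$ be chosen so that the volume of its complement is bounded by a polynomial in the length of $\Gamma$? Can the number of added components be bounded?

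Finally, the field $\QQ(i)$ is forced on us by the block around the trefoil. Does Theorem~\ref{Thm:Main} hold with the Picard group replaced by any other Bianchi group?

\end{document}
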